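\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Selberg's law for the resonances of surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth surface with hyperbolic cusps, whose compact part carries an arbitrary metric. The number $N(T)$ of its resonances in a disc of radius $T$ was known up to an error $O(T^{3/2})$, which hides the second and third terms of Selberg's formula. We prove that $N(T)$ obeys the Weyl law of the scattering phase, up to a linear term and an error $o(T)$, when $T$ avoids a set of finite logarithmic measure. No exceptional set is needed for negatively curved surfaces with one cusp, nor for almost every member of a family of small perturbations of any given metric. The error $o(T)$ is optimal, even in negative curvature.
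\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 58J50, 35P25, 11F72.

\noindent{\bf Keywords:} cusp, resonance, scattering determinant, Weyl law.

\section{Introduction}

Let $(X,g)$ be a connected smooth Riemannian surface without boundary, made of a compact part and of $\kappa\geq1$ cusps $Z_j=(\R/\Z)_x\times[a,\infty)_y$ on which $g=y^{-2}(dx^2+dy^2)$. We then say that $g$ is {\it hyperbolic above the height $a$}. Nothing is assumed about the metric on the compact part. Denote by $A$ the area and by $\Delta\geq0$ the Laplacian. Our aim is to decide how much of Selberg's formula for the number of resonances survives when the curvature is not constant.

For $\Re s>1$, the equation $\Delta E_i=s(1-s)E_i$ has a unique solution such that $E_i-\mathbf 1_{Z_i}y^s\in L^2(X)$. Its mean over the horocycle of height $y$ in $Z_j$ has the form $\delta_{ij}y^s+\Phi_{ij}(s)y^{1-s}$. The {\it scattering determinant} $\varphi:=\det\Phi$ extends meromorphically to the plane. The {\it resonances} are the poles of $\varphi$ in $\Re s<1/2$, together with the points $1/2\pm i\lambda$ for which $\lambda>0$ and $1/4+\lambda^2$ is an eigenvalue of $\Delta$. Let $N(T)$ be their number in the disc $|s-1/2|\leq T$, with multiplicities. Put
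$$W(T):=\frac{A}{2\pi}T^2-\frac{2\kappa}{\pi}T\log T+\frac{2\kappa(1-\log2)}{\pi}T .$$

In constant curvature the resonances lie in a vertical strip, and Selberg \cite{Selberg} proved that for some constant $c$
\begin{equation}\label{e:Selberg}
N(T)=W(T)+cT+O(T/\log T).
\end{equation}
For a general metric they can leave every strip, and much less is known. M\"uller \cite{Muller} showed that $N(T)\sim AT^2/2\pi$. Parnovski \cite{Parnovski} bounded the remainder by $O(T^{3/2+\epsilon})$ and Bonthonneau \cite{B1} by $O(T^{3/2})$. To our knowledge this is still the best general estimate, and it does not detect the term $T\log T$. For generic metrics of negative curvature, Bonthonneau \cite{B2,B3} extended Selberg's estimates to those resonances which stay in a vertical strip.

The spectral counting function is better understood. Let $N_d(T)$ be the number of eigenvalues in $(1/4,1/4+T^2]$ and define
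$$M(T):=2N_d(T)-\frac1{2\pi}\int_{-T}^T\frac{\varphi'}{\varphi}\Big(\frac12+i\tau\Big)d\tau,\qquad \Err(T):=\sup_{|T'-T|\leq1}|M(T')-W(T')|.$$
Then
\begin{equation}\label{e:Err}
\Err(T)=\begin{cases}O(T)&\text{for every metric,}\\ o(T)&\text{if the periodic geodesics have zero Liouville measure,}\\ O(T/\log T)&\text{if the curvature is negative.}\end{cases}
\end{equation}
The first two bounds are in \cite{Parnovski} and the third is in \cite{B3}. So the problem is to compare $N$ with $M$. In what follows, $q>0$ is the constant in M\"uller's factorization of $\varphi$, recalled in Proposition \ref{P:Muller}. Our first result holds for all metrics.

\begin{theorem}\label{T:1}
There is a set $\mathcal E\subset[1,\infty)$ of finite logarithmic measure such that
$$N(T)=M(T)+\frac{\log q}{\pi}T+o(T)\qquad\text{as } T\to\infty,\ T\notin\mathcal E .$$
Moreover, $N(T)=AT^2/2\pi+o(T^{3/2})$ as $T\to\infty$, with no exception.
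\end{theorem}

By \eqref{e:Err}, outside $\mathcal E$ the first two terms of \eqref{e:Selberg} are therefore always correct up to $O(T)$. If the periodic geodesics have zero measure, all three are correct up to $o(T)$.

We remove the exceptional set in two situations. We say that $g$ has {\it property} (D) if there are $\sigma_1\geq1$, $\nu\geq0$, distinct real numbers $\ell_j$ and coefficients $c_j$ with $0<\sum|c_j|<\infty$, such that
$$\varphi\big(\tfrac12+\sigma_1+i\tau\big)=\tau^{-\nu}\Big(\sum_jc_je^{-i\ell_j\tau}+o(1)\Big)\qquad\text{as }\tau\to+\infty .$$
In negative curvature, Bonthonneau \cite{B2} showed that on vertical lines far enough to the right $\varphi(s)=s^{-\kappa/2}(L(s)+o(1))$, where $L$ is an absolutely convergent Dirichlet series. He also showed that $L\neq0$ when $\kappa=1$. So all negatively curved surfaces with one cusp have property (D).

The second situation concerns perturbations of an arbitrary metric $g$, hyperbolic above the height $a$. Let $r$ be the signed distance to the horocycles $\{y=a\}$, so that $r=\log(y/a)$ in the cusps. Fix a smooth function $\chi\geq0$ with support in $[-1,-1/2]$ and integral $1$, and a large integer $n_0$. For $t=(t_n)_{n\geq n_0}$ with $t_n\in[-1,1]$, define
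\begin{equation}\label{e:gt}
g_t:=(1+\psi_t)g,\qquad \psi_t:=\sum_{n\geq n_0}t_ne^{-n^2}\chi_n,\qquad\chi_n:=\chi(2^nr).
\end{equation}
These metrics are smooth and hyperbolic above the height $a$. They tend to $g$ in the $C^\infty$ topology, uniformly in $t$, as $n_0\to\infty$. We take the $t_n$ independent and uniformly distributed.

\begin{theorem}\label{T:2}
The following estimates hold as $T\to\infty$, with no exceptional set.
\begin{enumerate}
\item If $g$ has property {\rm(D)}, then
$$N(T)=W(T)+\frac{\log q}{\pi}T+O(\Err(T))+o(T).$$
\item For every $g$, almost every $t$ and every $\epsilon>0$, the metric $g_t$ satisfies
$$N(T)=W(T)+\frac{2\kappa\log a}{\pi}T+O\big(\Err(T)+T^{1/2+\epsilon}\big).$$
\end{enumerate}
\end{theorem}

The next result shows that the error $o(T)$ cannot be replaced by any explicit rate.

\begin{theorem}\label{T:3}
Let $g$ be as above and let $\eta(T)>0$ tend to $0$ as $T\to\infty$. There are metrics equal to $g$ outside a fixed compact set, and arbitrarily $C^\infty$ close to $g$, with the following property. For every $c\in\R$, the inequality
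$$|N(T)-M(T)-cT|\geq\eta(T)T$$
holds on a set of infinite logarithmic measure.
\end{theorem}

Combining these results with \eqref{e:Err}, we get a complete answer in the following class.

\begin{corollary}\label{C}
Every negatively curved surface with one cusp satisfies
$$N(T)=\frac{A}{2\pi}T^2-\frac2\pi T\log T+\frac{2-2\log2+\log q}{\pi}T+o(T).$$
In this class $o(T)$ cannot be replaced by $O(\eta(T)T)$ for any function $\eta$ tending to $0$. In particular, Selberg's formula \eqref{e:Selberg} can fail. However, for any negatively curved $g$, with any number of cusps, \eqref{e:Selberg} holds for almost every $g_t$ if $n_0$ is large.
\end{corollary}

One question is not settled here: we do not know whether the set $\mathcal E$ can be removed for every metric.

The proof of Theorem \ref{T:1} rests on an exact identity. It expresses $N-M$, up to a linear and a bounded term, as the conjugate of a nonnegative function. Kolmogorov's inequality then applies, as in Koosis' treatment of Levinson's density theorem \cite{Koosis}. The comparison of $N$ with $M$ through harmonic measure is already used in \cite{Muller,Parnovski,B1}. For Theorem \ref{T:2} we show that $|\varphi|$ comes close to its upper bound at sufficiently many points. For Euclidean potentials, the distribution of resonances is deduced from such a near equality in \cite{DV,DN}. Generic lower bounds have been obtained from a complex perturbation parameter by Christiansen \cite{Christiansen} and Sj\"ostrand \cite{Sjostrand}.

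\medskip
\noindent{\it Notation and convention.}
The logarithmic measure of a set $\mathcal E\subset[1,\infty)$ is $\int_{\mathcal E}dT/T$, and $\Leb$ is the Lebesgue measure on $\R$. We always write $s=1/2+z$. The letters $C$ and $c$ in estimates stand for positive constants, not necessarily the same at each occurrence. We write $f\lesssim h$ for $f\leq Ch$.

\section{Properties of some Blaschke products}\label{S:2}

Throughout this section, $B$ is a Blaschke product of the half-plane $\Re z>0$. Its zeros $w=\beta+i\gamma$, repeated with multiplicity, are assumed to be symmetric with respect to $\R$ and to have no finite accumulation point. Thus $\sum\beta|w|^{-2}<\infty$ and
\begin{equation}\label{e:green}
-\log|B(z)|=\sum_w\frac12\log\Big(1+\frac{4\beta\Re z}{|z-w|^2}\Big)=-\sum_w\frac12\log\Big(1-\frac{4\beta\Re z}{|z+\overline w|^2}\Big).
\end{equation}
We want to compare the two functions
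$$n(T):=\#\{w:|w|\leq T\},\qquad H(T):=\sum_w\omega_T(w),\quad\text{where }\ \omega_T(w):=\frac1\pi\int_{-T}^T\frac{\beta\,d\tau}{\beta^2+(\tau-\gamma)^2}.$$

\begin{lemma}\label{L:arctan}
If $|w|\neq T$, then
$$\mathbf 1_{\{|w|\leq T\}}-\omega_T(w)=\frac1\pi\arctan\frac{2T\beta}{T^2-|w|^2}.$$
\end{lemma}

\begin{proof}
The number $\pi\omega_T(w)\in(0,\pi)$ is the angle between the vectors $iT-w$ and $-iT-w$. Their scalar product is $|w|^2-T^2$, and they span a parallelogram of area $2T\beta$. So this angle has tangent $2T\beta/(|w|^2-T^2)$, and it is obtuse exactly when $|w|<T$.
\end{proof}

For $R\geq1$, write $n-H=D_R^0+D_R^\infty$, where $D_R^0$ collects the terms with $|w|\leq8R$ and $D_R^\infty$ the others. Define also
$$m(R):=R^{-2}\sum_{|w|\leq8R}\beta,\qquad p(R):=\sum_{|w|>8R}\frac{\beta}{|w|^2}.$$

\begin{lemma}\label{L:dyadic}
The following properties hold, with absolute constants $C$ and $c$.
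\begin{enumerate}
\item We have $\sum_{k\geq0}m(2^k)<\infty$, and $m(R)$, $p(R)$ tend to $0$ as $R\to\infty$.
\item For $\lambda>0$, we have $\Leb\{T>0:|D_R^0(T)|>\lambda\}\leq Cm(R)R^2/\lambda$.
\item For $0<T\leq4R$, we have $-Cp(R)T\leq D_R^\infty(T)\leq-cp(R)T$.
\item There is $x\in[R,2R]$ such that $-\log|B(x)|\leq CR\,(m(R)+p(R))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Exchanging the sums gives $\sum_km(2^k)\lesssim\sum_w\beta|w|^{-2}$. We have $m(R)\leq4m(2^k)$ when $2^{k-1}\leq R\leq2^k$, and $p(R)$ is the tail of a convergent series.

(2) For $\Im\zeta>0$ consider the finite sum
$$F(\zeta):=\sum_{|w|\leq8R}\log\Big(1+\frac{i\beta}{\zeta-|w|}+\frac{i\beta}{\zeta+|w|}\Big).$$
Both fractions have positive real part. So, with the principal branch of the logarithm, $F$ is holomorphic and $\Re F\geq0$. It has only logarithmic singularities on $\R$ and is $O(1/|\zeta|)$ at infinity. Hence it belongs to the Hardy space $H^2$, and on $\R$ its imaginary part is the Hilbert transform of its real part.

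At a point $T>0$ the argument of the logarithm is $1+2iT\beta/(T^2-|w|^2)$. Lemma \ref{L:arctan} thus gives $\Im F(T)=\pi D_R^0(T)$ almost everywhere. By the Poisson formula and monotone convergence,
$$\|\Re F\|_{L^1(\R)}=\pi\lim_{v\to+\infty}v\Re F(iv)=2\pi\sum_{|w|\leq8R}\beta=2\pi m(R)R^2.$$
It remains to apply Kolmogorov's inequality, which says that the Hilbert transform $\widetilde f$ of $f\in L^1(\R)$ satisfies $\Leb\{|\widetilde f|>\lambda\}\leq C\|f\|_{L^1}/\lambda$.

(3) If $|w|>8R\geq2T$, then $2T\beta/(|w|^2-T^2)$ is comparable to $T\beta|w|^{-2}$ and is at most $4/3$. So its arctangent is also comparable to $T\beta|w|^{-2}$, and Lemma \ref{L:arctan} applies.

(4) We average the terms of the first sum in \eqref{e:green} over $z=x\in[R,2R]$. A term with $|w|>8R$ is $O(R\beta|w|^{-2})$. If $|w|\leq8R$ and $\beta\leq R/2$, then $|x-w|\geq R/2$ and the term is $O(\beta/R)$. If $|w|\leq8R$ and $\beta>R/2$, the term is at most $\log(1+64R^2(x-\beta)^{-2})$. The mean of this function is $O(1)$, which is again $O(\beta/R)$. Summing over $w$, we see that the mean of $-\log|B|$ satisfies the required bound.
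\end{proof}

The next lemma gives estimates valid for every $T$. For $T\geq2$ and $0<\delta\leq1$, set
$$\Theta(T,\delta):=\sum_{|w|\leq2T}\frac{\beta}{\delta+|w-iT|}+T\sum_{|w|>2T}\frac{\beta}{|w|^2}.$$

\begin{lemma}\label{L:pointwise}
We have
$$H(T-\delta)-C\,\Theta(T,\delta)\leq n(T)\leq H(T+\delta)+C\,\Theta(T,\delta).$$
Moreover, for $\Re z>0$,
\begin{equation}\label{e:local}
\sum_w\frac{\beta}{(|z-iT|+|w-iT|)^2}\leq\frac{-\log|B(z)|}{2\Re z}.
\end{equation}
\end{lemma}

\begin{proof}
Put $e(w):=1-\omega_{T+\delta}(w)$ if $|w|\leq T$, and $e(w):=\omega_{T-\delta}(w)$ otherwise. Since $0\leq\omega\leq1$, the first assertion follows from the bound $\sum e(w)\lesssim\Theta(T,\delta)$. By symmetry it suffices to sum over $\gamma\geq0$.

For $|w|>2T$, Lemma \ref{L:arctan} gives $e(w)\lesssim T\beta|w|^{-2}$. For $|w|\leq2T$ it gives
$$e(w)\lesssim\min\Big(1,\frac{\beta}{\delta+||w|-T|}\Big)\lesssim\frac{\beta}{\delta+\beta+||w|-T|}.$$
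As $\gamma\geq0$, we have $|w-i|w||\leq\sqrt2\beta$. Hence $|w-iT|\leq\sqrt2\beta+||w|-T|$, and the bound follows.

For \eqref{e:local}, use the second sum in \eqref{e:green}, the inequality $-\log(1-v)\geq v$, and the identity $z+\overline w=(z-iT)+\overline{(w-iT)}$.
\end{proof}

\section{Counting the resonances}\label{S:3}

The link with the previous section is provided by the following theorem of M\"uller \cite[Section 3]{Muller}.

\begin{proposition}\label{P:Muller}
There is a constant $q>0$ such that
$$\varphi(\tfrac12+z)=q^z\,Q(z)\,B(z)\qquad\text{for }\Re z\geq0 .$$
Here $1/Q$ is a finite Blaschke product with zeros in $(0,1/2]$, and $B$ is a Blaschke product as in Section \ref{S:2}. The zeros of $B$ are the points $1/2-\overline\rho$, where $\rho$ runs over the poles of $\varphi$ in $\Re s<1/2$.
\end{proposition}

Note that $1\leq|Q(z)|\leq C$ for $\Re z\geq1$. From now on the notation of Section \ref{S:2} refers to this product $B$.

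\begin{lemma}\label{L:NM}
We have
\begin{equation}\label{e:NM}
N(T)-M(T)=\frac{\log q}{\pi}T+n(T)-H(T)+O(1).
\end{equation}
Moreover, uniformly for $T\geq2$ and $0<\delta\leq1$,
\begin{equation}\label{e:NW}
N(T)=W(T)+\frac{\log q}{\pi}T+O\big(\Err(T)+T\delta+\Theta(T,\delta)+1\big).
\end{equation}
\end{lemma}

\begin{proof}
On the imaginary axis, $(B'/B)(i\tau)=-\sum2\beta/(\beta^2+(\tau-\gamma)^2)$ and $Q'/Q$ is integrable. Therefore
$$2N_d(T)+H(T)=M(T)+\frac{\log q}{\pi}T+O(1).$$
Since $N=2N_d+n$, this is \eqref{e:NM}. By Lemma \ref{L:pointwise} and the monotonicity of $N_d$, the number $N(T)$ lies between the values of $2N_d+H$ at $T-\delta$ and $T+\delta$, up to $C\,\Theta(T,\delta)$. As $W(T\pm\delta)=W(T)+O(T\delta)$, we obtain \eqref{e:NW}.
\end{proof}

We now study the scattering matrix of the metrics \eqref{e:gt}. Choose $r_0>0$ so small that $(r,x)$ are normal coordinates on $\{r>-2r_0\}$ near each cusp. There $g=dr^2+f(r,x)^2dx^2$, where $f$ is smooth and equal to $a^{-1}e^{-r}$ for $r\geq0$. We assume that $2^{-n_0}<r_0/2$ and $|\psi_t|\leq1/2$. For $-r_0\leq r\leq0$ and every $K$, we have, uniformly in $t$,
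\begin{equation}\label{e:flat}
|1+\partial_rf/f|+|\psi_t|\leq C_K|r|^K .
\end{equation}
Fix a smooth function $0\leq\theta\leq1$ equal to $1$ for $r\geq-r_0/2$ and to $0$ for $r\leq-r_0$. Let $u_j$ be equal to $\theta(r)e^{sr}$ on the $j$-th cusp and its collar, and to $0$ elsewhere.

Assume that $\Re z\geq1$ and put $\mu:=s(s-1)=z^2-1/4$. In dimension two $\Delta_{g_t}=(1+\psi_t)^{-1}\Delta_g$. So the Eisenstein functions of $g_t$ are annihilated by the operator
$$P:=\Delta_g+\mu(1+\psi)$$
with $\psi=\psi_t$. The distance from $-\mu$ to $[0,\infty)$ is at least $|z|/2$, so $\|P^{-1}\|_{L^2\to L^2}\lesssim|z|^{-1}$.

We also allow $\psi=\psi_t+\lambda\chi_n$, with $\lambda$ complex and $|\lambda|\leq|z|^{-2}$. For large $|z|$, a Neumann series shows that $P^{-1}$ still exists, obeys the same bound and is holomorphic in $\lambda$. In all cases $F_j:=Pu_j$ is supported in $\{-r_0\leq r\leq0\}$. Define
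\begin{equation}\label{e:S}
S_{ij}:=-\frac{a}{2z}\int_X\big(u_i-P^{-1}F_i\big)F_j\,d\mathrm{vol}_g .
\end{equation}

\begin{lemma}\label{L:S}
If $\psi=\psi_t$, then $S=a^{-2z}\Phi(1/2+z)$, where $\Phi$ is the scattering matrix of $g_t$. Moreover, the constant $q$ of $g_t$ satisfies $q\leq a^{2\kappa}$. Equality holds if $|\det S|\geq e^{-o(z)}$ along some real sequence $z\to+\infty$, and in that case $\det S=QB$.
\end{lemma}

\begin{proof}
The function $v_i:=u_i-P^{-1}F_i$ is annihilated by $P$ and differs from $u_i$ by an $L^2$ function. Hence $v_i=a^{-s}E_i$, and its horocycle mean in $Z_j$ is $\delta_{ij}e^{sr}+a^{1-2s}\Phi_{ij}e^{(1-s)r}$. The horocycle $\{r=1\}$ in $Z_j$ has length $(ae)^{-1}$. Green's formula on the compact part of $X$ bounded by the horocycles $\{r=1\}$ gives
$$-\int_Xv_iF_j=-\int_{\{r=1\}}(u_j\partial_rv_i-v_i\partial_ru_j)=\frac{2s-1}{a}\,a^{1-2s}\Phi_{ij}.$$
This is the first assertion. It implies that $\det S=(qa^{-2\kappa})^zQB$.

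Since $|F_j|\lesssim|z|^2$, formula \eqref{e:S} shows that $\det S$ grows at most polynomially. By Lemma \ref{L:dyadic}(1) and (4), there are real $x\to\infty$ with $\log|B(x)|=o(x)$. So $q\leq a^{2\kappa}$. Conversely, $QB$ is bounded, so $\det S$ decays exponentially on the real axis if $q<a^{2\kappa}$.
\end{proof}

\begin{proposition}\label{P:lower}
Let $0<\epsilon<1$. There is $C>0$ with the following property. Assume that $|z|\geq C$ and $\Re z\geq|z|^\epsilon$, and let $n:=\lceil2\log_2|z|\rceil$. Fix arbitrarily all the coordinates of $t$ except $t_n$. Then, outside a set of values of $t_n$ of probability at most $\kappa|z|^{-2}$, the metric $g_t$ satisfies
$$|\det S|\geq\exp(-C\log^2|z|).$$
\end{proposition}

\begin{proof}
Let $t'$ be obtained from $t$ by setting $t_n=0$, and take $\psi=\psi_{t'}+\lambda\chi_n$ with $|\lambda|\leq|z|^{-2}$. On functions of $r$ alone, $\Delta_g=-\partial_r^2-(\partial_rf/f)\partial_r$. So \eqref{e:flat} gives
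$$F_j=\mu\lambda\chi_nu_j+G_j,\qquad|G_j|\leq C_K|z|^2|r|^Ke^{r\Re z}\leq C_K'|z|^{2-K\epsilon}$$
for every $K$. The terms containing derivatives of $\theta$ are included in $G_j$, because they are supported where $|r|\geq r_0/2$.

Put $h:=2^{-n}$, so that $|z|^{-2}/2\leq h\leq|z|^{-2}$. We have
$$\int_X\chi_nu_iu_j\,d\mathrm{vol}_g=\delta_{ij}\,\frac ha\,\big(1+O(h|z|)\big),\qquad\|\chi_nu_j\|_{L^2}^2\lesssim h,\qquad|\mu\lambda|\leq2 .$$
Inserting these estimates and $\|P^{-1}\|\lesssim|z|^{-1}$ in \eqref{e:S}, we get, uniformly in $t'$ and $\lambda$,
$$S=-\frac{\mu h}{2z}\big(\lambda I+O(|z|^{-3})\big).$$
Thus the holomorphic function $d(\lambda):=\det\big(-2zS/(\mu h)\big)$ equals $\lambda^\kappa+O(|z|^{-2\kappa-1})$ on the disc $|\lambda|\leq|z|^{-2}$.

For large $|z|$, Rouch\'e's theorem shows that $d$ has exactly $\kappa$ zeros $\lambda_1,\dots,\lambda_\kappa$ in this disc, all of modulus less than $|z|^{-2}/2$. The quotient $d(\lambda)/\prod(\lambda-\lambda_i)$ has no zero. Its modulus is at least $c$ on the boundary circle, and hence on the whole disc. Consequently,
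$$|\det S|\geq c|z|^{-\kappa}\prod_{i=1}^\kappa|\lambda-\lambda_i| .$$
The metric $g_t$ corresponds to $\lambda=t_ne^{-n^2}$, which lies in the disc. Outside a set of probability at most $\kappa|z|^{-2}$, each factor $|\lambda-\lambda_i|$ is at least $e^{-n^2}|z|^{-2}$. Since $n\lesssim\log|z|$, the proof is complete.
\end{proof}

\medskip
\noindent{\bf End of the proof of Theorem \ref{T:1}.}
By Lemma \ref{L:dyadic}(1), we can choose positive numbers $\epsilon_k\to0$ such that $\sum m(2^k)/\epsilon_k<\infty$. Let
$$\mathcal E_k:=\big\{T\in[2^k,2^{k+1}]:\ |D^0_{2^k}(T)|>\epsilon_k2^k\big\},\qquad\mathcal E:=\bigcup_{k\geq0}\mathcal E_k .$$
By Lemma \ref{L:dyadic}(2), the logarithmic measure of $\mathcal E_k$ is at most $Cm(2^k)/\epsilon_k$. So that of $\mathcal E$ is finite. For $T\in[2^k,2^{k+1}]\setminus\mathcal E$, Lemma \ref{L:dyadic}(3) gives
$$|n(T)-H(T)|\leq\big(\epsilon_k+Cp(2^k)\big)T=o(T).$$
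The first assertion now follows from \eqref{e:NM}.

For the second one, let $T$ be large and put $\ell:=1+(m(T)T)^{1/2}=o(T^{1/2})$. Apply Lemma \ref{L:dyadic}(2) with $R=T$ and $\lambda=2C\ell T$. The set where $|D^0_T|>\lambda$ has measure at most $\ell/2$, so we can find $T_-\in[T-\ell,T]$ and $T_+\in[T,T+\ell]$ outside it. By Lemma \ref{L:dyadic}(3), \eqref{e:NM} and the first bound in \eqref{e:Err},
$$N(T_\pm)=\frac A{2\pi}T^2+O(\ell T+T\log T).$$
We conclude because $N(T_-)\leq N(T)\leq N(T_+)$. \hfill$\square$

\medskip
\noindent{\bf End of the proof of Theorem \ref{T:2}.}
(1) We may assume that $c_1\neq0$ in property (D). Choose a smooth function $0\leq\vartheta\leq1$ with $\vartheta(\ell_1)=1$, supported so near $\ell_1$ that $\sum_{j\neq1}|c_j|\vartheta(\ell_j)\leq|c_1|/2$. The entire function
$$\mathcal K(\zeta):=\frac1{2\pi}\int\vartheta(v)e^{\zeta v}dv$$
satisfies $|\mathcal K(\zeta)|\leq C_Ke^{C|\Re\zeta|}(1+|\zeta|)^{-K}$ for every $K$, with $C$ independent of $K$. Define
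$$J(T):=\frac1i\int_{\Re z=\sigma_1}\varphi(\tfrac12+z)\,\mathcal K(z-\sigma_1-iT)\,dz .$$
The function $\varphi$ is bounded on the line of integration. So property (D) and Fourier inversion give
$$T^\nu J(T)=\sum_jc_j\vartheta(\ell_j)e^{-i\ell_jT}+o(1).$$
Hence $|J(T)|\geq cT^{-\nu}$ for large $T$.

By Proposition \ref{P:Muller}, we have $|\varphi(1/2+z)|\lesssim q^{\Re z}$ for $\Re z\geq1$. We can therefore move the contour to $\Re z=\log T$. On this line, the part of the integral where $|\Im z-T|>T^{1/4}$ is smaller than any power of $1/T$. So there is a point $z$ with
$$\Re z=\log T,\qquad|z-iT|\leq2T^{1/4},\qquad|\varphi(\tfrac12+z)|\geq T^{-C}.$$
At this point $-\log|B(z)|\lesssim\log T$, and \eqref{e:local} yields
$$\sum_w\frac{\beta}{(T^{1/4}+|w-iT|)^2}\leq C .$$

Take $\delta:=T^{-1/4}$ and fix $0<\alpha<1$. By the last inequality, the zeros with $|w-iT|\leq T^{1/4}$ contribute $O(T^{3/4})$ to $\Theta(T,\delta)$, and those with $T^{1/4}<|w-iT|\leq\alpha T$ contribute at most $4C\alpha T$. The remaining zeros contribute at most
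$$\alpha^{-1}m(T)\,T+T\sum_{|w|>2T}\frac{\beta}{|w|^2}=o(T).$$
As $\alpha$ is arbitrary, $\Theta(T,\delta)=o(T)$, and \eqref{e:NW} gives the result.

\smallskip
(2) Fix $0<\epsilon<1/4$. Consider the points $z=2^j+il$, where $j,l\geq0$ are integers and $2^j\geq|z|^\epsilon$. The sum of $|z|^{-2}$ over these points is finite. By Proposition \ref{P:lower}, Fubini's theorem and the Borel--Cantelli lemma, for almost every $t$ we have $|\det S|\geq\exp(-C\log^2|z|)$ at all but finitely many of them. Fix such a $t$. The points with $l=0$ and Lemma \ref{L:S} show that $q=a^{2\kappa}$ and $\det S=QB$.

Let $T$ be large and $l:=\lfloor T\rfloor$. For $T^{2\epsilon}\leq2^j\leq8T$, we then have $-\log|B(2^j+il)|\lesssim\log^2T$. Inequality \eqref{e:local} gives
$$\sum_{|w-iT|\leq2^j}\beta\lesssim2^j\log^2T .$$
Applied with $4T\leq2^j\leq8T$, it also gives $T\sum_{|w|>2T}\beta|w|^{-2}\lesssim\log^2T$. We split the first sum in $\Theta$ into the smallest of the discs $|w-iT|\leq2^j$ and $O(\log T)$ dyadic annuli. This yields
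$$\Theta(T,\delta)\lesssim\delta^{-1}T^{2\epsilon}\log^2T+\log^3T .$$
With $\delta:=T^{-1/2}$, the error in \eqref{e:NW} is $O(\Err(T)+T^{1/2+3\epsilon})$. It remains to let $\epsilon$ run through a sequence tending to $0$. \hfill$\square$

\medskip
\noindent{\bf End of the proof of Theorem \ref{T:3}.}
Increasing $a$, we can assume that $g$ is hyperbolic on the whole region $\{r>-2r_0\}$. We construct integers $n_1<n_2<\cdots$ and numbers $Y_k$ by induction, starting from $n_1:=n_0$, which is as large as we like. Given $n_k$, put $\delta_k:=2^{-n_k-1}$. Choose $Y_k$ such that
$$\log Y_k\geq k/\delta_k\qquad\text{and}\qquad\eta(T)\leq\delta_k/k\quad\text{for } T\geq Y_k .$$
Then choose $n_{k+1}>n_k$ with $n_{k+1}\geq2Y_k$.

We set $t_n=0$ when $n$ is not one of the $n_k$. Apply Proposition \ref{P:lower} at the real points $z=2^{n_k/2}$. By the Borel--Cantelli lemma, we can fix the remaining coordinates so that its conclusion holds for all large $k$. By Lemma \ref{L:S}, the metric $g_t$ satisfies $\det S=QB$. We show that it has the required property.

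Let $z=x$ be real, with $Y_k\leq x\leq2Y_k^2$. The derivatives of $\theta$ and the functions $\chi_{n_1},\dots,\chi_{n_k}$ are supported in $\{r\leq-\delta_k\}$. The rest of $\psi_t$ is $O(e^{-n_{k+1}^2})=O(e^{-x})$. Hence $|F_j|\lesssim x^2e^{-\delta_kx}$. For large $k$, formula \eqref{e:S} then gives
$$|B(x)|\leq|\det S|\leq e^{-\delta_kx/2}.$$
By Lemma \ref{L:dyadic}(4), it follows that $m(R)+p(R)\geq c\delta_k$ for all $R\in[Y_k,Y_k^2]$.

Since $\sum_jm(2^j)<\infty$, this interval contains a power of two $R_k$ with
$$m(R_k)\lesssim1/\log Y_k\leq\delta_k/k .$$
So $p(R_k)\geq c\delta_k$ for large $k$. By Lemma \ref{L:dyadic}(2), there is a set $I_k\subset[R_k,2R_k]$ of measure at least $R_k/2$ on which $|D^0_{R_k}|\lesssim\delta_kR_k/k$. By Lemma \ref{L:dyadic}(3), we have $n(T)-H(T)\leq-c\delta_kT$ on $I_k$ for large $k$. Since $\delta_kR_k\to\infty$, the bounded term in \eqref{e:NM} is negligible, and
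$$\Big|N(T)-M(T)-\frac{\log q}{\pi}T\Big|\geq\frac{\delta_k}{k}T\geq\eta(T)T\qquad\text{for } T\in I_k \text{ and } k\text{ large}.$$
Each $I_k$ has logarithmic measure at least $1/4$ and $R_k\to\infty$. This proves the theorem for the linear coefficient $(\log q)/\pi$. For any other coefficient, the conclusion follows from Theorem \ref{T:1}. \hfill$\square$

\medskip
\noindent{\bf End of the proof of Corollary \ref{C}.}
In negative curvature $\Err(T)=O(T/\log T)$, and negative curvature persists under $C^\infty$ small perturbations supported in a fixed compact set. So the first and last assertions follow from parts (1) and (2) of Theorem \ref{T:2}. For the optimality, apply Theorem \ref{T:3} to a hyperbolic surface with one cusp, with $\eta(T)^{1/2}+(\log(2+T))^{-1/2}$ in place of $\eta(T)$. \hfill$\square$

\end{document}
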